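\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sep}{\operatorname{Sep}}

\begin{document}
\title{A short proof of unlabeled sample compression\\ for oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marc proved that the topes of an oriented matroid (OM) admit a proper unlabeled sample compression scheme whose size is their VC-dimension. We give a short proof that uses only the covector axioms and elementary facts about matroids. The reconstructor is explicit: it completes an independent set to a basis and composes the fundamental cocircuits. On every subset of the elements it is a bijection from the no-broken-circuit sets to the realizable samples, and the compressor is its inverse. The results for affine OMs and for complexes of OMs with a corner peeling follow from the same construction.
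\end{abstract}

\section{Introduction}\label{sec:intro}

Sample compression, which goes back to Littlestone and Warmuth \cite{LW}, asks how few points of a labeled sample must be kept in order to recover all of its labels. In the unlabeled version, the labels of the kept points are discarded too.

A \emph{concept class} on a finite set $U$ is a set $\C\subseteq\{+,-\}^U$. We order $\{+,-,0\}^U$ coordinatewise by $0<+$ and $0<-$. A \emph{sample} is a vector $s\in\{+,-,0\}^U$, and $\underline{s}=\{e\in U\mid s_e\neq0\}$ is its \emph{support}. It is \emph{realizable} if $s\leq c$ for some $c\in\C$.

\begin{defi}
A \emph{proper unlabeled sample compression scheme} of size $k$ for $\C$ is a pair of maps $(\alpha,\beta)$. The compressor $\alpha$ sends each realizable sample $s$ to a set $\alpha(s)\subseteq\underline{s}$ with at most $k$ elements. The reconstructor $\beta$ sends these sets to members of $\C$, so that $s\leq\beta(\alpha(s))$.
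\end{defi}

\noindent\textit{Example:} Four collinear points $1,2,3,4$ can be classified by a halfplane in eight ways. For this class, which is also the opening example of \cite{Marc}, our reconstructor is
\[
\begin{array}{rclcrclcrcl}
\emptyset&\mapsto&{+}{+}{+}{+}&&\{3\}&\mapsto&{+}{+}{-}{-}&&\{1,2\},\{1,3\},\{1,4\}&\mapsto&{-}{-}{-}{-}\\
\{1\}&\mapsto&{-}{+}{+}{+}&&\{4\}&\mapsto&{+}{+}{+}{-}&&\{2,3\},\{2,4\}&\mapsto&{-}{-}{+}{+}\\
\{2\}&\mapsto&{+}{-}{-}{-}&&&&&&\{3,4\}&\mapsto&{-}{-}{-}{+}
\end{array}
\]
There are six realizable samples with support $\{1,2,3\}$, and each is recovered from exactly one of $\emptyset$, $\{1\}$, $\{2\}$, $\{3\}$, $\{1,3\}$, $\{2,3\}$. These are the no-broken-circuit sets of the first three points. We will see that the same happens for every support in every oriented matroid.

\vspace{7pt}
Write $\C|_S$ for the set of restrictions of the members of $\C$ to $S\subseteq U$. The set $S$ is \emph{shattered} if $\C|_S=\{+,-\}^S$, and the \emph{VC-dimension} $\vc(\C)$ is the largest size of a shattered set. Floyd and Warmuth \cite{FW} conjectured that every class of VC-dimension $d$ has a scheme of size $O(d)$, where labels may be kept and the scheme need not be proper. The general bound $2^{O(d)}$ of \cite{MY} was recently lowered to $O(d^2\log^2d)$ \cite{Cai}.

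Size $d$ can be reached for several geometric classes. Unlabeled schemes of this size exist for the regions of affine hyperplane arrangements \cite{BDL} and for maximum classes \cite{CCMW}. Proper labeled ones exist for complexes of oriented matroids \cite{CKP}. Marc \cite{Marc} obtained proper unlabeled schemes of size $d$ for all oriented matroids (OMs). His proof is an induction on the rank that alternates between OMs and affine OMs by cutting off corners. It relies on the main theorem of OM programming, on an extension theorem of Mandel, and on a key lemma from \cite{CKP}.

In this paper we prove Marc's theorem without these tools. We write down the reconstructor, show by elimination that it is injective on the no-broken-circuit sets of each support, and finish by counting.

The closest precedent for the method is the active bijection of Gioan and Las Vergnas \cite{GLV1,GLV2}. From their fully optimal bases we take the idea of signing fundamental cocircuits by their first element and composing them into a tope. Bijections between topes and no-broken-circuit sets are given in \cite{GLV2,FPWY}, and related bijections for bases in \cite{BSY}. For compression we need one map that is such a bijection for all restrictions of the OM at once, and this is what we prove. The use of an optimal basis as a compressed sample comes from \cite{BDL,Marc}. Deducing a scheme from injectivity on every support and a count is the strategy of Kuzmin and Warmuth \cite{KW} for maximum classes.

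\section{Preliminary definitions and first results}\label{sec:prelim}

\subsection{OMs and partial cubes}

\noindent\textbf{OMs:}
Our reference is \cite{BLSWZ}. For $X,Y\in\{+,-,0\}^U$, let $\Sep(X,Y)$ be the set of coordinates where $X$ and $Y$ have opposite non-zero signs. The \emph{composition} $X\circ Y$ equals $X$ on $\underline{X}$ and $Y$ elsewhere.

\begin{defi}
An \emph{oriented matroid} $\M=(U,\L)$ is given by a non-empty set $\L\subseteq\{+,-,0\}^U$ of \emph{covectors} such that, for all $X,Y\in\L$:
\begin{itemize}
\item[\textbf{(C)}] $X\circ Y\in\L$;
\item[\textbf{(Sym)}] $-X\in\L$;
\item[\textbf{(SE)}] for each $e\in\Sep(X,Y)$, some $Z\in\L$ vanishes at $e$ and equals $X\circ Y$ outside $\Sep(X,Y)$.
\end{itemize}
\end{defi}

We say that $Z$ is obtained by \emph{eliminating $e$ between $X$ and $Y$}. Throughout, $U\neq\emptyset$ and $\M$ has no \emph{loops}, that is, no elements at which all covectors vanish. The \emph{topes} are the covectors with support $U$, and they form the concept class $\T(\M)$.

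\vspace{7pt}
\noindent\textbf{The underlying matroid:}
The zero sets of the covectors are the flats of a matroid on $U$ \cite[Chapters 3 and 4]{BLSWZ}. Its closure operator is
\[
\cl(A)=\{e\in U\mid\text{every covector that vanishes on $A$ vanishes at $e$}\}.
\]
Independent sets, bases and the rank $r$ refer to this matroid. Let $B=\{b_1,\dots,b_r\}$ be a basis. For each $t$ there is a covector $Y^t$ with zero set $\cl(B\setminus\{b_t\})$. It is unique up to sign and is called the \emph{fundamental cocircuit} of $b_t$. Among the elements of $B$, it is non-zero only at $b_t$. In any matroid, $\cl(A)\cap\cl(A')=\cl(A\cap A')$ for subsets $A,A'$ of a basis. Hence
\begin{equation}\label{eq:flag}
\{e\in U\mid Y^1_e=\dots=Y^{t-1}_e=0\}=\cl(\{b_t,\dots,b_r\})\qquad(1\leq t\leq r+1).
\end{equation}
Since $\cl(\emptyset)=\emptyset$, the compositions $(\pm Y^1)\circ\dots\circ(\pm Y^r)$ are topes, and they take all $2^r$ sign patterns on $B$. So \emph{every independent set is shattered by $\T(\M)$}.

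\vspace{7pt}
\noindent\textbf{Partial cubes:}
We regard a concept class as a graph, in which two concepts are adjacent if they differ in one coordinate. It is a \emph{partial cube} if the distance between any two vertices is the number of coordinates in which they differ. For $\T(\M)$ this graph is the \emph{tope graph}. As in \cite{Marc}, we speak of it only when $\M$ is simple (no two elements are parallel), and then it is a partial cube \cite[Proposition 4.2.3]{BLSWZ}. A non-empty set $C$ of vertices is \emph{convex} if it contains all shortest paths between its members. We write $\osc(C)$ for the set of coordinates changed by the edges with exactly one end in $C$.

\subsection{No-broken-circuit sets}

From now on $U=\{1,\dots,n\}$, and $I_{<e}=\{i\in I\mid i<e\}$. For $S\subseteq U$ let
\[
\N(S)=\{I\subseteq S\mid e\notin\cl(I_{<e})\text{ for all }e\in S\}.
\]
These are the \emph{no-broken-circuit sets} of the restriction of $\M$ to $S$, where a circuit is broken by removing its largest element. Taking $e\in I$ in the definition shows that they are independent. The next lemma is one half of the classical count of topes by Zaslavsky and Las Vergnas \cite{Zas,LV}. We include its deletion--contraction proof.

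\begin{lem}\label{lem:count}
For every $S\subseteq U$ we have $\big|\T(\M)|_S\big|\leq|\N(S)|$.
\end{lem}
\begin{proof}
For $K\subseteq U$, let $\tau(K,S)$ count the vectors in $\{+,-\}^S$ that extend to a covector vanishing on $K$. Let $\nu(K,S)$ count the sets $I\subseteq S$ with $e\notin\cl(K\cup I_{<e})$ for all $e\in S$. We prove $\tau(K,S)\leq\nu(K,S)$ by induction on $|S|$. The lemma is the case $K=\emptyset$.

For $S=\emptyset$ both numbers are $1$. Otherwise let $m=\min S$ and $S'=S\setminus\{m\}$. If $m\in\cl(K)$, then $\tau(K,S)=0$. If not, then
\[
\tau(K,S)\leq\tau(K,S')+\tau(K\cup\{m\},S'),\qquad
\nu(K,S)=\nu(K,S')+\nu(K\cup\{m\},S'),
\]
and the induction hypothesis applies. The equality sorts the sets $I$ by whether they contain $m$. For the inequality, restrict the vectors counted by $\tau(K,S)$ to $S'$. Each restriction is counted by $\tau(K,S')$ and arises at most twice. If it arises twice, eliminating $m$ shows that it is also counted by $\tau(K\cup\{m\},S')$.
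\end{proof}

\subsection{Reconstructible maps}

Marc states his theorem in terms of the following notion.

\begin{defi}[\cite{Marc}]
A \emph{reconstructible map} of a partial cube $G$ assigns to each convex set $C$ a set $a(C)\subseteq\osc(C)$ shattered by $G$, so that the convex sets with any given image have a common vertex.
\end{defi}

Call a proper unlabeled scheme for $\C$ a \emph{shattered scheme} if all the sets $\alpha(s)$ are shattered by $\C$. Such a scheme has size $\vc(\C)$. It also gives a reconstructible map, through the correspondence between convex sets and samples used in \cite{CKP,Marc}.

\begin{lem}\label{lem:convex}
A partial cube with a shattered scheme $(\alpha,\beta)$ has a reconstructible map.
\end{lem}
\begin{proof}
Let $C$ be convex, and let $xy$ be an edge changing $e$, with $x\in C$ and $y\notin C$. Every $z\in C$ has $z_e=x_e$, since otherwise $y$ lies on a shortest path from $x$ to $z$. So all vertices of $C$ have the same signs on $\osc(C)$. Let $s^C$ be the sample with this support and these signs.

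If $v\notin C$, the last edge of a shortest path from $v$ to $C$ changes some $e\in\osc(C)$. No other edge of the path changes $e$, so $v_e\neq s^C_e$. Thus $C$ consists exactly of the vertices $v\geq s^C$. Put $a(C)=\alpha(s^C)\subseteq\osc(C)$. Then $\beta(V)$ lies in every $C$ with $a(C)=V$.
\end{proof}

\section{Main result}\label{sec:res}

\begin{thm}[{\cite[Theorem 3.1]{Marc}}]\label{thm:main}
The topes of every OM $\M$ have a proper unlabeled sample compression scheme of size $\vc(\T(\M))$, and the tope graph of $\M$ has a reconstructible map.
\end{thm}

We first define a tope $\beta(I)$ for each independent set $I$. Lemma \ref{lem:opt} gives an optimality property of this tope, and Proposition \ref{prop:inj} uses it to show that $I\mapsto\beta(I)|_S$ is injective on $\N(S)$. The theorem then follows from Lemmas \ref{lem:count} and \ref{lem:convex}.

\vspace{7pt}
\noindent\textbf{The reconstructor:}
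Call a non-zero covector \emph{positive} or \emph{negative} according to its first non-zero entry. Given an independent set $I$, do the following.
\begin{enumerate}[(i)]
\item Complete $I$ greedily to a basis: go through $1,\dots,n$, and add each element that is not in the closure of the current set. Let $J$ be the set of added elements.
\item List this basis as $b_1,\dots,b_r$, with $J$ first and $I$ second, each in decreasing order.
\item Let $Y^t$ be the fundamental cocircuit of $b_t$, taken positive if $b_t\in J$ and negative if $b_t\in I$. Set
\[
\beta(I)=Y^1\circ Y^2\circ\dots\circ Y^r.
\]
\end{enumerate}
By \eqref{eq:flag}, $\beta(I)$ is a tope, and its sign at $b_t$ is that of $Y^t$ at $b_t$. If $b_t\in J$, then $Y^t$ vanishes on $I\cup J_{<b_t}$, whose closure contains every $e<b_t$ by (i). Therefore
\begin{equation}\label{eq:first}
\text{if $b_t\in J$, then $Y^t$ vanishes at all $e<b_t$ and has sign $+$ at $b_t$.}
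\end{equation}
We say that a covector $Z$ \emph{conforms} to a tope $T$ on a set $A$ if $Z_e\in\{0,T_e\}$ for all $e\in A$.

\begin{lem}\label{lem:opt}
No positive covector vanishes on $J$ and conforms to $\beta(I)$ on $I$.
\end{lem}
\begin{proof}
Take a counterexample $Z$ with $|\underline{Z}\cap I|$ as small as possible. A non-zero covector cannot vanish on a basis, so $Z_b\neq0$ for some $b=b_t\in I$. Then $Z_b=\beta(I)_b=Y^t_b$, and we can eliminate $b$ between $Z$ and $-Y^t$ to get a covector $Z'$.

Both $Z$ and $-Y^t$ are positive. At the first coordinate where one of them is non-zero, neither has sign $-$. So $Z'$ has sign $+$ there and vanishes earlier, that is, $Z'$ is positive. Moreover, $Z'$ vanishes at $b$ and equals $Z$ on the rest of $I\cup J$, where $Y^t$ vanishes. Hence $Z'$ is a smaller counterexample.
\end{proof}

\begin{prop}\label{prop:inj}
If $I,I'\in\N(S)$ and $\beta(I)|_S=\beta(I')|_S$, then $I=I'$.
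\end{prop}
\begin{proof}
Let $J,b_t,Y^t$ be the data constructed from $I$, and $J',c_t,W^t$ those constructed from $I'$. We show by induction on $t$ that $b_t=c_t$ and $Y^t=W^t$. This suffices, since $I$ consists of the $b_t$ with $Y^t$ negative, and likewise for $I'$. Assume the claim for all indices below $t$. We first observe that
\begin{equation}\label{eq:conf}
\text{$Y^t$ conforms to $\beta(I')$ on $I'$,\quad and\quad $W^t$ conforms to $\beta(I)$ on $I$.}
\end{equation}
Indeed, let $e=c_q\in I'$. If $q<t$, then $e=b_q$ and $Y^t_e=0$. If $q\geq t$, then $Y^p=W^p$ vanishes at $e$ for all $p<t$. So $Y^t_e$ is $0$ or $\beta(I)_e$, and $\beta(I)_e=\beta(I')_e$ because $e\in S$. The second statement is symmetric.

\vspace{5pt}
\noindent\textit{Step 1: $b_t=c_t$, and this element lies in $J\cap J'$ or in $I\cap I'$.}

Suppose that $b_t\in J$. Then $c_t\in J'$ and $c_t\geq b_t$. For otherwise, each element of $J'$ is among $b_1,\dots,b_{t-1}$ or is smaller than $b_t$. By \eqref{eq:first}, the positive covector $Y^t$ then vanishes on $J'$, which together with \eqref{eq:conf} contradicts Lemma \ref{lem:opt} for $I'$. By symmetry, if $b_t\in J$ or $c_t\in J'$, then $b_t=c_t\in J\cap J'$.

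It remains to consider $b_t\in I$ and $c_t\in I'$. The covectors $Y^p=W^p$ with $p<t$ vanish at $c_t$, so $c_t\in\cl(\{b_t,\dots,b_r\})$ by \eqref{eq:flag}. If $c_t>b_t$, then $\{b_t,\dots,b_r\}\subseteq I_{<c_t}$, contrary to $I\in\N(S)$. Hence $c_t\leq b_t$, and by symmetry $c_t=b_t$.

\vspace{5pt}
\noindent\textit{Step 2: $Y^t=W^t$.}

Put $b=b_t=c_t$. The covectors $Y^t$ and $W^t$ have the same non-zero sign at $b$. It is $+$ if $b\in J\cap J'$, and it is $\beta(I)_b=\beta(I')_b$ if $b\in I\cap I'$. Eliminate $b$ between $Y^t$ and $-W^t$ to get a covector $Z$.

Each element of $J\cup J'$ other than $b$ is among $b_1,\dots,b_{t-1}$, or else it is smaller than $b$ and $b\in J\cap J'$. In both cases $Y^t$ and $W^t$ vanish at it, in the second by \eqref{eq:first}. So $Z$ vanishes on $J\cup J'\cup\{b\}$.

On $I'\setminus\{b\}$ the covector $W^t$ vanishes, so $Z=Y^t$ there. By \eqref{eq:conf} and Lemma \ref{lem:opt} for $I'$, the covector $Z$ is not positive. Likewise $-Z=W^t$ on $I\setminus\{b\}$, so $-Z$ is not positive, by \eqref{eq:conf} and Lemma \ref{lem:opt} for $I$. Hence $Z=0$. By (SE), both $Y^t$ and $W^t$ then vanish outside $\Sep(Y^t,-W^t)$, and on this set they are equal.
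\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $S\subseteq U$, the map $I\mapsto\beta(I)|_S$ from $\N(S)$ to $\T(\M)|_S$ is injective by Proposition \ref{prop:inj}, hence bijective by Lemma \ref{lem:count}. So for each realizable sample $s$ there is exactly one $I\in\N(\underline{s})$ with $s\leq\beta(I)$. Let $\alpha(s)$ be this set. It is contained in $\underline{s}$, and it is independent and therefore shattered. Thus $(\alpha,\beta)$ is a shattered scheme. In particular it has size $\vc(\T(\M))$, and Lemma \ref{lem:convex} gives a reconstructible map.
\end{proof}

\subsection*{Affine OMs and corner peelings}

The two further results of \cite{Marc} come from placing a distinguished element first in the order. They rest on the equivalence
\begin{equation}\label{eq:one}
\beta(I)_1=+\quad\Longleftrightarrow\quad1\notin\cl(I).
\end{equation}
To see it, note that $1\notin\cl(I)$ means $1\in J$, and then $\beta(I)_1=+$ by \eqref{eq:first}. If $1\notin J$, the positive $Y^t$ vanish at $1$ by \eqref{eq:first}. The others are negative, so $\beta(I)_1=-$.

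The topes of the \emph{affine OM} $(\M,g)$ are the topes $T$ of $\M$ with $T_g=+$. They form a convex set in the tope graph of $\M$, hence a partial cube.

\begin{cor}[{\cite[Proposition 3.3]{Marc}}]
The topes of an affine OM have a shattered scheme, and their graph has a reconstructible map.
\end{cor}
\begin{proof}
Order $U$ so that $g=1$. Given a realizable sample $s$, set its coordinate $g$ to $+$ and apply $\alpha$ to get a set $I$. Then $s\leq\beta(I)$ and $\beta(I)_g=+$, so $g\notin\cl(I)$ by \eqref{eq:one}. Hence $I\subseteq\underline{s}$, and $I\cup\{g\}$ is independent. The latter set is shattered by $\T(\M)$, so $I$ is shattered by the topes with sign $+$ at $g$. Lemma \ref{lem:convex} completes the proof.
\end{proof}

A \emph{complex of oriented matroids} (COM) is defined like an OM, except that (Sym) is weakened to $X\circ(-Y)\in\L$. We use the following facts from \cite{BCK}. The tope graph $G$ of a simple COM is a partial cube. Each covector $X$ defines a \emph{cell} $\T(X)$, the set of topes $T\geq X$, and restriction to the zero set of $X$ identifies this cell with the topes of an OM $\M(X)$. Every edge of $G$ lies in a cell.

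Corners were introduced by Knauer and Marc \cite{KM}. Let $\M'$ be an OM with one more element $f$, whose deletion gives $\M(X)$. Assume that $f$ is in \emph{general position}: a set of old elements has $f$ in its closure if and only if it spans $\M(X)$. Let $D\subseteq\T(X)$ consist of the topes that have no extension to $\M'$ with sign $+$ at $f$. Then $D$ is a \emph{corner} of $G$ if $\T(X)$ is the only maximal cell that meets $D$. In that case $G\setminus D$ is isometric in $G$ and is again the tope graph of a COM \cite{KM}. A \emph{corner peeling} reduces $G$ to one vertex by removing corners successively.

\begin{cor}[{\cite[Corollary 3.4]{Marc}}]
If the tope graph $G$ of a COM has a corner peeling, then it has a shattered scheme and a reconstructible map.
\end{cor}
\begin{proof}
By Lemma \ref{lem:convex} it is enough to find the scheme. For one vertex, compress every sample to $\emptyset$. Otherwise let $D$ be the first corner, with $X$, $\M'$ and $f$ as above. By induction $G\setminus D$ has a shattered scheme, and we keep it for the samples that $G\setminus D$ realizes. For the other samples we use the scheme $(\alpha,\beta)$ of $\M'$, with $f$ as the first element.

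Let $s$ be a realizable sample such that all vertices $v\geq s$ lie in $D$. Then $s$ agrees with $X$ wherever both are non-zero. Restrict $s$ to the zero set of $X$, give it the value $0$ at $f$, and apply $\alpha$. The result $I\subseteq\underline{s}$ is shattered by $\T(X)$. Deleting $f$ from $\beta(I)$ gives a vertex $v(I)\in\T(X)$ with $v(I)\geq s$. We compress $s$ to $I$ and reconstruct $v(I)$. It remains to see that $I$ is not already in use, and for this we show that $G\setminus D$ does not shatter $I$.

Since $v(I)\in D$, we have $\beta(I)_f=-$, so $f\in\cl(I)$ by \eqref{eq:one}. By general position, $I$ is a basis of $\M'$, and $J=\emptyset$. By Lemma \ref{lem:opt}, no tope of $\M'$ with sign $+$ at $f$ agrees with $s$ on $I$. So the set $C$ of vertices of $G$ that agree with $s$ on $I$ meets $\T(X)$ only in $D$. This set is convex, hence connected, and it contains $v(I)$. No edge goes from $D$ to a vertex outside $\T(X)$, so $C\subseteq D$. Thus the pattern $s|_I$ does not occur in $G\setminus D$.
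\end{proof}

\end{document}
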